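\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}
\newtheorem{notation}[definition]{Notation}
\newtheorem{claim}[definition]{Claim}
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uhr}{\mathbin{\upharpoonright}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bS}{\boldsymbol{\Sigma}^1_1}
\newcommand{\bP}{\boldsymbol{\Pi}^1_1}
\newcommand{\bD}{\boldsymbol{\Delta}^1_1}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Add}{Add}
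\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Code}{Code}

\title{Large Cardinals and Separation Principles\\ in the Generalized Baire Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the effect of large cardinal properties of $\kappa$ on the separation of analytic subsets of ${}^\kappa\kappa$. We show that the $\bS$-separation property can hold at a weakly compact, a measurable or a supercompact cardinal, which answers a question of Hoffelner. In particular, the club filter on a supercompact cardinal $\kappa$ can be separated from the nonstationary ideal by a set that is $\Delta^1_1$ over $V_\kappa$ without parameters. L\"ucke, Schindler and Schlicht proved that if $\kappa$ is $\omega_1$-iterable, then no separating set is $\Delta_1$-definable from $\kappa$ alone. We show that their hypothesis is sharp: such a set can exist when $\kappa$ is $\alpha$-iterable for every countable $\alpha$.
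\end{abstract}

\section{Introduction}

This paper concerns the descriptive set theory of the space ${}^\kappa\kappa$ when $\kappa$ is a large cardinal. A subset of this space is $\bS$ if it is the projection of a closed set, $\bP$ if its complement is $\bS$, and $\bD$ if it is both. The \emph{$\bS$-separation property} states that for any disjoint $\bS$ sets $B_0,B_1$, some $\bD$ set includes $B_0$ and is disjoint from $B_1$. For $\kappa=\omega$ this is Lusin's theorem. Hoffelner \cite[Section 10]{Hof26} asked whether it can hold at a weakly compact or a measurable cardinal. We give a positive answer.

\begin{theorem}\label{main}
Assume GCH and let $\kappa$ be a Mahlo cardinal. There is a forcing extension in which $\kappa$ is inaccessible and the following hold.
\begin{enumerate}
\item At $\kappa$, the class $\bP$ has the prewellordering and reduction properties, and $\bS$ has the separation property. The same is true of the lightface classes over $V_\kappa$.
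\item If $\kappa$ is weakly compact, measurable or supercompact in the ground model, then it remains so.
\end{enumerate}
\end{theorem}

The basic test case for separation is the pair formed by the club filter and the nonstationary ideal. By an argument of Halko and Shelah \cite{HS01}, a set separating them cannot have the $\kappa$-Baire property. After adding $\kappa^+$ Cohen subsets of $\kappa$, every $\bD$ set has that property \cite{FHK14}, so separation fails. It also fails in $L$, where the canonical well-ordering gives $\bS$ the reduction property. On the positive side, the work of Mekler and Shelah \cite{MS93} on canary trees began a line of results in which restrictions of the club filter on a successor cardinal are forced to be $\bD$ (see \cite{FHK14}). Hoffelner \cite{Hof26} obtained the full separation property at $\omega_1$, in a model where $\bP$-reduction fails.

Large cardinals put limits on such results. If $\kappa$ is weakly compact, then $\Pi^1_1$-indescribability makes the club filter a complete $\bS$ set, so the filter is never itself $\bD$. There is also a restriction on arbitrary separating sets. Call a set $\Delta_1(\kappa)$ if it is definable over $H(\kappa^+)$ both by a $\Sigma_1$ formula and by a $\Pi_1$ formula whose only parameter is $\kappa$. L\"ucke, Schindler and Schlicht \cite{LSS17} proved that if $\kappa$ is $\omega_1$-iterable, for instance measurable, then no $\Delta_1(\kappa)$ set separates the club filter from the nonstationary ideal. Theorem \ref{main} shows that the parameter $\kappa$ cannot be replaced by $V_\kappa$ in their theorem, even when $\kappa$ is supercompact. Our second result shows that the degree of iterability cannot be lowered either.

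\begin{theorem}\label{second}
Let $\kappa$ be weakly compact in $L$. There is a generic extension of $L$ in which $\kappa$ is weakly compact and a $\Delta_1(\kappa)$ set separates the club filter on $\kappa$ from the nonstationary ideal. If $0^\#$ exists and $\kappa$ is the least Silver indiscernible, then there is such an extension in which $\kappa$ is $\alpha$-iterable for every $\alpha<\omega_1$.
\end{theorem}

In both proofs we attach a stationary set $T_w$ to each $w\subseteq\kappa$ by means of a diamond sequence, and record information by destroying the stationarity of some of these sets. The sets to be destroyed are determined by shrinking a class of admissible forcings until a fixed point is reached. This way of forcing separation and reduction is due to Hoffelner \cite{Hof22,Hof23}. We carry it out inside a single homogeneous poset, where it resembles the stage comparison argument for inductive definitions \cite{Mos09}. The sets $T_w$ consist of inaccessible cardinals that are not Mahlo, which gives enough closure to lift elementary embeddings. Iterations that destroy stationary sets of regular cardinals were used at large cardinals in \cite{JW85,Hau92,DH06}.

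The remaining sections are arranged as follows:
\begin{enumerate}
\item In Section \ref{prelim}, we fix notation and recall some facts about pointclasses and forcing.
\item In Section \ref{shooting}, we define the homogeneous poset and determine which of the sets $T_w$ it destroys.
\item In Section \ref{norms}, we find a subforcing that adds a norm on the universal $\Pi^1_1$ set.
\item In Section \ref{large}, we prepare the ground model and prove Theorem \ref{main}.
\item In Section \ref{iterable}, we prove Theorem \ref{second}.
\end{enumerate}

\section{Preliminaries}\label{prelim}

\subsection{Pointclasses}

Let $\kappa$ be inaccessible. We work with $\mathcal P(\kappa)$ in place of ${}^\kappa\kappa$, coding a function by its graph. For $x,y\subseteq\kappa$, let
\[
\la x,y\ra=\{2\beta:\beta\in x\}\cup\{2\beta+1:\beta\in y\}.
\]
Relations on $\mathcal P(\kappa)$ are identified with sets through this pairing.

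A set $B\subseteq\mathcal P(\kappa)$ is (lightface) $\Sigma^1_1$ if for some first order sentence $\varphi$,
\[
x\in B\iff \exists Y\subseteq V_\kappa\ \ (V_\kappa,\in,x,Y)\models\varphi .
\]
The classes $\Pi^1_1$ and $\Delta^1_1$ are defined as usual. Allowing a fixed subset of $V_\kappa$, or equivalently of $\kappa$, as a further predicate gives the boldface classes of the introduction.

\begin{notation}
By quantifying over satisfaction relations, one finds a single sentence $\varphi$ for which the set
\[
P=\{x\subseteq\kappa:\neg\exists Y\subseteq V_\kappa\ \ (V_\kappa,\in,x,Y)\models\varphi\}
\]
is provably universal. That is, every $\Pi^1_1$ set has the form $\{x:\la n,x\ra\in P\}$ with $n<\omega$, and hence every $\bP$ set has the form $\{x:\la n,\la z,x\ra\ra\in P\}$ with $z\subseteq\kappa$. We fix $\varphi$ and $P$, and call $Y$ a \emph{witness for $x$} if $(V_\kappa,\in,x,Y)\models\varphi$. Being a witness is absolute between models with the same $V_\kappa$.
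\end{notation}

\begin{definition}
A \emph{norm} on a set $B$ is a function $\rho$ from $B$ to the ordinals. We put $\rho(x)=\infty$ for $x\notin B$, and define
\begin{align*}
x\le_\rho y&\iff x\in B\text{ and }\rho(x)\le\rho(y),\\
x<_\rho y&\iff x\in B\text{ and }\rho(x)<\rho(y).
\end{align*}
If both relations belong to a class $\Gamma$, then $\rho$ is a \emph{$\Gamma$-norm}. The class $\Gamma$ has the \emph{prewellordering property} if each of its members has a $\Gamma$-norm. It has the \emph{reduction property} if any two of its members have disjoint subsets in $\Gamma$ with the same union.
\end{definition}

The following is classical \cite{Mos09}. We include the proof since we need the form of the separating set.

\begin{lemma}\label{classical}
If $P$ has a $\Pi^1_1$-norm, then item 1 of Theorem \ref{main} holds.
\end{lemma}

\begin{proof}
Let $\rho$ be such a norm. Each $\Pi^1_1$ or $\bP$ set is $u^{-1}[P]$ for one of the maps $u$ above, and $\rho\circ u$ is a norm on it of the required complexity. Given two such maps $u_0,u_1$, the sets
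\begin{equation}\label{separator}
A=\{x:u_1(x)\le_\rho u_0(x)\},\qquad A'=\{x:u_0(x)<_\rho u_1(x)\}
\end{equation}
reduce the pair $u_1^{-1}[P],u_0^{-1}[P]$. If the sets $B_e=\{x:u_e(x)\notin P\}$, $e<2$, are disjoint, then $A'$ is the complement of $A$, and $B_0\subseteq A$, $B_1\subseteq A'$.
\end{proof}

\subsection{Forcing}

We write $q\le p$ when $q$ is the stronger condition. A poset is \emph{${\le}\nu$-closed} if descending sequences of length at most $\nu$ have lower bounds. It is \emph{${\le}\nu$-strategically closed} if, in the usual game, the player who moves at even and limit stages has a strategy for producing a descending sequence of length $\nu+1$. This holds whenever the poset has a dense ${\le}\nu$-closed subset. The \emph{lottery sum} \cite{Ham00} of a family of posets is their disjoint union with a new weakest condition. A generic filter for it selects one summand and is generic for that summand.

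A \emph{$\kappa$-model} is a transitive model of $\mathrm{ZFC}^-$ of size $\kappa$ that has $V_\kappa$ as an element and is closed under sequences of length less than $\kappa$. We refer to \cite{Cum10} for Easton iterations, for the lifting of embeddings, and for the next two facts.

\begin{fact}\label{wcfact}
If $\kappa$ is weakly compact, then for every $X\in H(\kappa^+)$ there are $\kappa$-models $M,N$ with $X\in M$ and an elementary $j:M\to N$ with critical point $\kappa$.
\end{fact}

\begin{fact}\label{build}
Let $\mu$ be regular and let $N$ be a transitive model of $\mathrm{ZFC}^-$ closed under sequences of length less than $\mu$. Suppose that $\mathbb R$ is ${\le}\mu$-strategically closed in $N$, and that $N$ contains at most $\mu$ maximal antichains of $\mathbb R$. Then every condition belongs to an $N$-generic filter $H$, and $N[H]$ is closed under sequences of length less than $\mu$.
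\end{fact}

\section{Shooting clubs along a guessing sequence}\label{shooting}

In this section and the next, $\kappa$ is inaccessible, $S\subseteq\kappa$ is a set of inaccessible cardinals, and $D=\la D_\alpha\subseteq\alpha:\alpha\in S\ra$. For $w\subseteq\kappa$, in the ground model or in an extension, let
\[
T_w=\{\alpha\in S: w\cap\alpha=D_\alpha\}.
\]

\subsection{The poset}

We iterate the forcings that add a club disjoint from some $T_w$, using every possible name for $w$ many times. A \emph{precondition} is a function $r$ with $|\dom r|<\kappa$ whose values are nonempty closed bounded subsets of $\kappa$. We write $r\le p$ if $\dom p\subseteq\dom r$ and $r(i)$ end-extends $p(i)$ for all $i\in\dom p$.

\begin{definition}
We define \emph{nodes} and posets $\QQ_J$ by simultaneous recursion.
\begin{enumerate}
\item A node is a triple $i=(d_i,\tau_i,\xi_i)$, where $d_i$ is a small set of nodes, $\tau_i$ is a nice $\QQ_{d_i}$-name for a subset of $\kappa$, and $\xi_i<\kappa^+$.
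\item A set $J$ of nodes is \emph{closed} if $d_i\subseteq J$ for all $i\in J$. It is \emph{small} if it is closed and $|J|\le\kappa$.
\item For closed $J$, the poset $\QQ_J$ consists of the preconditions $p$ with $\dom p\subseteq J$ such that for every $i\in\dom p$,
\[
p\uhr d_i\in\QQ_{d_i}\quad\text{and}\quad p\uhr d_i\Vdash_{\QQ_{d_i}} p(i)\cap T_{\tau_i}=\emptyset .
\]
\end{enumerate}
The recursion is on the \emph{depth} of a node $i$, the least ordinal above the depths of all members of $d_i$. We let $I$ denote the set of all nodes.
\end{definition}

If $d$ is small, then $|\QQ_d|\le\kappa$. It follows by induction that $I\subseteq H(\kappa^+)$. If $J$ is closed and $p\in\QQ_I$, then $p\uhr J\in\QQ_J$. For a filter $g$, we write $g\uhr J$ for $g\cap\QQ_J$.

\begin{lemma}\label{criterion}
Let $r$ be a precondition with $\dom r\subseteq I$. Suppose that for each $i\in\dom r$ and $\alpha\in r(i)\cap S$, there is $p\in\QQ_I$ such that $r\le p$ and $p\uhr d_i\Vdash\alpha\notin T_{\tau_i}$. Then $r\in\QQ_I$.
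\end{lemma}

\begin{proof}
We check the requirement at $i\in\dom r$ by induction on depth. The induction hypothesis gives $r\uhr d_i\in\QQ_{d_i}$. This condition extends each of the relevant $p\uhr d_i$, so it forces $r(i)\cap T_{\tau_i}=\emptyset$.
\end{proof}

\begin{lemma}\label{basic}
Let $J\subseteq J'$ be closed.
\begin{enumerate}
\item If $p\in\QQ_{J'}$, $q\in\QQ_J$ and $q\le p\uhr J$, then $q\cup (p\uhr(J'\setminus J))$ is a condition below $p$ and $q$. So $\QQ_J$ is a complete subposet of $\QQ_{J'}$ and restriction is a projection.
\item Two conditions that agree on their common domain are compatible, and $\QQ_J$ is $\kappa^+$-c.c.
\item For each infinite cardinal $\nu<\kappa$, the set
\[
\QQ_J^\nu=\{p\in\QQ_J:\max p(i)>\nu\text{ for all }i\in\dom p\}
\]
is dense and ${\le}\nu$-closed.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 and the first half of item 2 follow from Lemma \ref{criterion}. The chain condition then follows from the $\Delta$-system lemma.

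The same lemma shows that an ordinal outside $S$ can be put on top of any coordinate, so $\QQ^\nu_J$ is dense. Given a descending sequence in $\QQ_J^\nu$ of length at most $\nu$, take at each coordinate the closure of the union. A new point added in this way is above $\nu$ and has cofinality at most $\nu$, so it is not in $S$. Hence the result is a condition.
\end{proof}

Thus $\QQ_J$ preserves cofinalities and adds no sequences of ordinals of length less than $\kappa$. If $g\subseteq\QQ_J$ is generic, then every subset of $V_\kappa$ in $V[g]$ lies in $V[g\uhr d]$ for some small $d\subseteq J$. For each $i\in J$, the set
\[
C_i=\bigcup\{p(i):p\in g,\ i\in\dom p\}
\]
is a club disjoint from $T_{\tau_i^g}$.

A permutation $\pi$ of $I$ acts on preconditions by $\pi(p)(\pi(i))=p(i)$, and hence on names. We call $\pi$ an \emph{automorphism} if $d_{\pi(i)}=\pi[d_i]$ and $\tau_{\pi(i)}=\pi(\tau_i)$ for all $i$. By induction on depth, an automorphism maps each $\QQ_J$ isomorphically onto $\QQ_{\pi[J]}$.

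\begin{lemma}\label{homogeneity}
Let $d$ be small, and let $\psi$ be a statement in the forcing language of $\QQ_I$ whose names are fixed by every automorphism that fixes $d$ pointwise. If $p\Vdash\psi$, then $p\uhr d\Vdash\psi$.
\end{lemma}

\begin{proof}
Suppose that $q\le p\uhr d$ forces $\neg\psi$. By Lemma \ref{basic}(1) we may extend $p$ so that $p\uhr d=q\uhr d$. Fix $\gamma<\kappa^+$ above $\xi_i$ for all $i\in d\cup\dom p\cup\dom q$. For each pair $(e,\tau)$, let $\sigma_{e,\tau}$ be the permutation of $\kappa^+$ that exchanges $\xi$ and $\gamma+\xi$ whenever $\xi<\gamma$ and $(e,\tau,\xi)\notin d$, and moves nothing else. Define by recursion on depth
\[
\pi(e,\tau,\xi)=(\pi[e],\pi(\tau),\sigma_{e,\tau}(\xi)).
\]
If $\pi$ is an automorphism of the nodes of depth less than $\delta$, then $(e,\tau)\mapsto(\pi[e],\pi(\tau))$ permutes the pairs that occur in nodes of depth $\delta$, so $\pi$ permutes those nodes. Hence $\pi$ is an automorphism. Since $d$ is closed, another induction shows that $\pi$ fixes $d$ pointwise.

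If $i\in\dom p\setminus d$, then $\xi_{\pi(i)}\ge\gamma$, so $\pi(i)\notin\dom q$. Therefore $\pi(p)$ and $q$ agree on their common domain and are compatible. This is impossible, as $\pi(p)\Vdash\psi$.
\end{proof}

\subsection{Rich sequences}

We need to know that no set $T_w$ is destroyed by accident. This follows from a strong form of diamond.

\begin{definition}\label{rich}
The sequence $D$ is \emph{rich} if the following hold.
\begin{enumerate}
\item For every $\alpha\in S$, the set $S\cap\alpha$ is nonstationary in $\alpha$.
\item Let $A\subseteq V_\kappa$ and let $\psi$ be a formula. Suppose that for all but nonstationarily many $\alpha\in S$, there is $t\subseteq\alpha$ with $H(\alpha^+)\models\psi(A\cap V_\alpha,t)$. Then $H(\alpha^+)\models\psi(A\cap V_\alpha,D_\alpha)$ for stationarily many $\alpha\in S$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{exact}
Suppose that $D$ is rich, $J$ is closed and $g\subseteq\QQ_J$ is generic. Then in $V[g]$, for every $w\subseteq\kappa$, the set $T_w$ is nonstationary if and only if $w=\tau_i^g$ for some $i\in J$.
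\end{proposition}

\begin{proof}
The clubs $C_i$ give one direction. For the other, suppose that $p$ forces that $\dot w\ne\tau_i$ for all $i\in J$, and that $\dot E$ is a club disjoint from $T_{\dot w}$. We may assume that for some small $d\subseteq J$, we have $p\in\QQ_d$ and $\dot w,\dot E$ are $\QQ_d$-names. From now on we force with $\QQ_d$.

Rename the members of $d$ as ordinals below $\kappa$, so that $\QQ_d\subseteq V_\kappa$. Let $A\subseteq V_\kappa$ code $\kappa$, $d$, $\QQ_d$, $p$ and the four relations
\[
q\Vdash\gamma\in\dot w,\qquad q\Vdash\gamma\notin\dot w,\qquad q\Vdash\gamma\in\dot E,\qquad q\Vdash\gamma\in\dot w\mathbin{\triangle}\tau_i .
\]
For $\alpha\in S$, call $t\subseteq\alpha$ \emph{attainable} if there is a descending sequence $\la q_\xi:\xi<\alpha\ra$ in $\QQ_d\cap V_\alpha$, below $p$, such that:
\begin{itemize}
\item[(a)] for each $\beta<\alpha$, some $q_\xi$ decides $\beta\in\dot w$, and does so positively exactly when $\beta\in t$;
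\item[(b)] for each $\beta<\alpha$, there are $\xi<\alpha$ and $\gamma\in[\beta,\alpha)$ with $q_\xi\Vdash\gamma\in\dot E$;
\item[(c)] for each $\beta\in d\cap\alpha$, there are $\xi,\gamma<\alpha$ with $q_\xi\Vdash\gamma\in\dot w\mathbin{\triangle}\tau_\beta$;
\item[(d)] for each $i\in\bigcup_\xi\dom q_\xi$, the set $\bigcup_\xi q_\xi(i)$ is unbounded in $\alpha$.
\end{itemize}
This is a first order property of $A\cap V_\alpha$ and $t$ over $H(\alpha^+)$.

\begin{claim}
If $\alpha\in S$ and $(V_\alpha,\in,A\cap V_\alpha)\prec(V_\kappa,\in,A)$, then some $t\subseteq\alpha$ is attainable.
\end{claim}

\begin{proof}[Proof of the Claim]
Fix a club $K\subseteq\alpha$ disjoint from $S$. Together with the $q_\xi$ we choose an increasing continuous sequence $\la k_\xi:\xi<\alpha\ra$ in $K$ such that $\max q_\xi(i)=k_\xi$ for all $i\in\dom q_\xi$.

Obtain $q_0$ by putting a large enough $k_0\in K$ on top of every coordinate of $p$. Given $q_\xi$, use elementarity to find an extension in $V_\alpha$ that decides $\xi\in\dot w$ and fulfills (b) and (c) for $\beta=\xi$. Obtain $q_{\xi+1}$ by putting a large enough $k_{\xi+1}\in K$ on top of every coordinate of this extension. At a limit $\xi$, take unions and put $k_\xi$ on top. Since $k_\xi\notin S$, the result is a condition by Lemma \ref{criterion}, and it lies in $V_\alpha$ because $\alpha$ is inaccessible. Finally, let $t$ be determined by (a).
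\end{proof}

Since $D$ is rich, there is $\alpha\in S$ such that $D_\alpha$ is attainable, say by $\la q_\xi:\xi<\alpha\ra$. Let $q(i)=\bigcup_\xi q_\xi(i)\cup\{\alpha\}$ for $i\in\bigcup_\xi\dom q_\xi$. By (d), $q$ is a precondition. Each $i\in\dom q$ lies in $d\cap\alpha$, so by (a) and (c) some $q_\xi$ forces $\tau_i\cap\alpha\ne D_\alpha$. By Lemma \ref{basic}(1), so does $q_\xi\uhr d_i$. Lemma \ref{criterion} now shows that $q$ is a condition. By (a) and (b), it forces $\alpha\in T_{\dot w}\cap\dot E$, a contradiction.
\end{proof}

\section{Norms in the club shooting extensions}\label{norms}

For $e<2$ and $x,y\subseteq\kappa$, let $c_e(x,y)=\la\{e\},\la x,y\ra\ra$. This set is nonempty and determines $e$, $x$ and $y$.

\begin{proposition}\label{norm}
Suppose that $D$ is rich. There is a closed set $I^*\subseteq I$ such that, in every extension by $\QQ_{I^*}$, the universal set $P$ has a norm $\rho$ with
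\begin{equation}\label{normdef}
\begin{aligned}
x\le_\rho y&\iff T_{c_0(x,y)}\text{ is stationary},\\
x<_\rho y&\iff T_{c_1(x,y)}\text{ is stationary}.
\end{aligned}
\end{equation}
Moreover, $I^*$ belongs to every inner model of ZFC that includes $H(\kappa^+)$.
\end{proposition}

\begin{proof}
We define a decreasing sequence of closed sets $I_\eta$. Let $I_0=I$, and take intersections at limits. Suppose that $I_\zeta$ is defined for $\zeta\le\eta$. Let
\[
\dot R_\zeta=\{(\dot Y,\emptyset):\dot Y\text{ is a nice $\QQ_{I_\zeta}$-name for a subset of }V_\kappa\}.
\]
If $g\subseteq\QQ_I$ is generic, then the value $R_\zeta$ of this name is the power set of $V_\kappa$ in $V[g\uhr I_\zeta]$. For $x\subseteq\kappa$ in $V[g]$, let $\rho_\eta(x)$ be the least $\zeta\le\eta$ such that $R_\zeta$ contains no witness for $x$, and let $\rho_\eta(x)=\infty$ if there is no such $\zeta$. We say that $w$ is \emph{$\eta$-protected} if
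\begin{itemize}
\item $w=c_0(x,y)$, where $\rho_\eta(x)<\infty$ and $\rho_\eta(x)\le\rho_\eta(y)$, or
\item $w=c_1(x,y)$, where $\rho_\eta(x)<\rho_\eta(y)$.
\end{itemize}
Back in $V$, define
\[
I_{\eta+1}=\{i\in I_\eta:\ \Vdash_{\QQ_I}\text{``$\tau_{i'}$ is not $\eta$-protected'' for all }i'\in d_i\cup\{i\}\}.
\]
This set is closed. Let $\theta$ be least with $I_{\theta+1}=I_\theta$, and put $I^*=I_\theta$.

We record three properties of the construction. First, let $\eta<\eta'$. If $\rho_\eta(x)<\infty$, then $\rho_{\eta'}(x)=\rho_\eta(x)$, and otherwise $\rho_{\eta'}(x)>\eta$. So an $\eta$-protected set is $\eta'$-protected.

Second, every automorphism $\pi$ maps each $I_\eta$ onto itself and therefore fixes $\dot R_\eta$. Indeed, if this holds for all $\zeta\le\eta$, then $\tau_i$ is forced not to be $\eta$-protected exactly when $\pi(\tau_i)=\tau_{\pi(i)}$ is. This gives $\pi[I_{\eta+1}]=I_{\eta+1}$.

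Third, an inner model that includes $H(\kappa^+)$ has the same nodes and conditions as $V$, and by the chain condition it has the same nice names. Being $\eta$-protected is a $\Delta_0$ property in the parameters $V_\kappa$ and $\la R_\zeta:\zeta\le\eta\ra$, and the forcing relation for $\Delta_0$ formulas is absolute. So the inner model computes every $I_\eta$ correctly, which proves the last sentence of the proposition.

Let $g^*\subseteq\QQ_{I^*}$ be generic. By forcing further, we may assume that $g^*=g\uhr I^*$ for a generic $g\subseteq\QQ_I$.

\begin{claim}
For $w\subseteq\kappa$ in $V[g^*]$, the set $T_w$ is stationary in $V[g^*]$ if and only if $w$ is $\theta$-protected.
\end{claim}

\begin{proof}[Proof of the Claim]
Since $I^*=I_{\theta+1}$, no $\tau_i^g$ with $i\in I^*$ is $\theta$-protected. So if $w$ is $\theta$-protected, then $T_w$ is stationary by Proposition \ref{exact}.

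Suppose that $w$ is not $\theta$-protected. Choose a small $d\subseteq I^*$ and a $\QQ_d$-name $\dot w$ for $w$. By Lemma \ref{homogeneity} and the second property above, some $p\in g\uhr d$ forces in $\QQ_I$ that $\dot w$ is not $\theta$-protected. Let $\tau$ be a nice $\QQ_d$-name that evaluates to $\dot w$ if $p$ is in the generic filter and to $\emptyset$ otherwise. The empty set is never protected. Hence it is forced outright that $\tau$ is not $\eta$-protected for any $\eta\le\theta$. By induction, the node $(d,\tau,0)$ belongs to $I_\eta$ for all $\eta\le\theta$. As $\tau^g=w$, the club added at this node is disjoint from $T_w$.
\end{proof}

The sets $R_\zeta$ decrease, and $R_\theta$ is the power set of $V_\kappa$ in $V[g^*]$. So for $x\in V[g^*]$, we have $\rho_\theta(x)<\infty$ exactly when $x\in P^{V[g^*]}$. Thus $\rho_\theta$ restricts to a norm on $P^{V[g^*]}$, and by the Claim it satisfies \eqref{normdef}. In particular the induced prewellordering belongs to $V[g^*]$. Its rank function there is the required $\rho$.
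\end{proof}

\section{Large cardinals in the club shooting extensions}\label{large}

\subsection{The preparation}

Assume GCH and let $\kappa$ be Mahlo. If $\kappa$ is supercompact, use a Laver function \cite{Lav78} to fix $f:\kappa\to\kappa$ such that for every regular $\lambda>\kappa$, the ultrapower map $j$ of some normal measure on $\mathcal P_\kappa(\lambda)$ has $j(f)(\kappa)=\lambda$. Otherwise let $f$ be constantly $0$. Put
\[
Z=\{\alpha<\kappa:\alpha\text{ is inaccessible and }f[\alpha]\subseteq\alpha\},\qquad S=\{\alpha\in Z:\alpha\text{ is not Mahlo}\}.
\]
The set $S$ is stationary, because the least inaccessible limit point of a club is not Mahlo.

The preparation chooses $D$ generically and makes it definable. For an inaccessible $\alpha$ and $t\subseteq\alpha$, let $\Code(\alpha,t)$ be given by one of the following two schemes.
\begin{itemize}
\item The \emph{power scheme}, after McAloon \cite{McA71}, is the full support product of the posets $\Add(\alpha^{+(\beta+1)},\alpha^{+(\beta+3)})$ for $\beta\in\{0\}\cup\{1+\gamma:\gamma\in t\}$.
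\item The \emph{collapse scheme} is a full support product over $\beta<\alpha$. With $\mu=\alpha^{+(\omega\cdot\beta)}$, the factor at $\beta$ is $\Col(\mu^{+3},\mu^{+4})$ if $\beta\in t$, and $\Col(\mu^{+},\mu^{++})$ if $\beta\notin t$.
\end{itemize}
In either case $\Code(\alpha,t)$ is ${\le}\alpha$-closed and smaller than the next inaccessible. The choice of scheme plays no role until the proofs of the two theorems.

\begin{definition}
Let $\PP=\PP_\kappa$ be the Easton support iteration whose nontrivial stages are the following, each computed in $V[G_\alpha]$.
\begin{enumerate}
\item At $\alpha\in S$, we force with the lottery sum of the posets $\Code(\alpha,t)$ for $t\subseteq\alpha$. The index of the selected summand is $D_\alpha$.
\item At $\alpha\in Z\setminus S$, we apply Section \ref{shooting} to $\alpha$, $S\cap\alpha$ and $D\uhr\alpha$, and force with the lottery sum of the posets $\QQ_J$ for all closed sets $J$ of nodes.
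\end{enumerate}
\end{definition}

Stage $\alpha$ is smaller than the next inaccessible and is ${\le}\nu$-strategically closed for all $\nu<\alpha$. The standard analysis of Easton iterations therefore gives the following. We have $\PP_\alpha\subseteq V_\alpha$ for inaccessible $\alpha\le\kappa$, and $\PP$ is $\kappa$-c.c. For $\gamma<\kappa$, the remainder of the iteration after $\PP_{\gamma+1}$ is forced to be ${\le}\nu$-strategically closed for every $\nu<\min(Z\setminus(\gamma+1))$. In particular, inaccessible cardinals remain inaccessible. We fix a generic $G\subseteq\PP$.

\begin{lemma}\label{isrich}
In $V[G]$, the sequence $D$ is rich.
\end{lemma}

\begin{proof}
Item 1 of Definition \ref{rich} holds since members of $S$ are not Mahlo. For item 2, let $p$ force that $\dot A\subseteq V_\kappa$, that $\dot E$ is a club, and that for every $\alpha\in\dot E\cap S$ some $t\subseteq\alpha$ satisfies $H(\alpha^+)\models\psi(\dot A\cap V_\alpha,t)$. It suffices to find an extension of $p$ forcing that $t=\dot D_\alpha$ works for some $\alpha\in\dot E\cap S$.

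After shrinking $\dot E$, we may fix a nice name $\dot B$ for a subset of $\kappa$ such that $p$ forces $\dot B\cap\alpha$ to code $(V_\alpha,\in,\dot A\cap V_\alpha)$ for all $\alpha\in\dot E$. By the $\kappa$-c.c., there is $\alpha\in S$ such that $p\in\PP_\alpha$, $p\Vdash\alpha\in\dot E$, and the part of $\dot B$ below $\alpha$ is a $\PP_\alpha$-name. The iteration from stage $\alpha$ on adds no subsets of $\alpha$. Hence $p$ forces that $H(\alpha^+)$ and $\dot A\cap V_\alpha$ are already determined in the extension by $\PP_\alpha$, and there is a $\PP_\alpha$-name $\dot t$ for a suitable $t$. Extend $p$ at stage $\alpha$ by selecting the summand indexed by $\dot t$.
\end{proof}

In $V[G]$, let $I^*$ be given by Proposition \ref{norm}. Write $\QQ=\QQ_{I^*}$, and let $g\subseteq\QQ$ be generic over $V[G]$. Since $2^\kappa=\kappa^+$ in $V[G]$, we have $|\QQ|\le\kappa^+$. The cardinal $\kappa$ is inaccessible in $V[G][g]$.

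\subsection{Lifting embeddings}

\begin{proposition}\label{preserve}
If $\kappa$ is weakly compact, measurable or supercompact in $V$, then it has the same property in $V[G][g]$.
\end{proposition}

We prove this in Lemmas \ref{wc} and \ref{sc}. In each of them, $j$ is an embedding with critical point $\kappa$ into a model where $\kappa$ is Mahlo. Then $\kappa\in j(Z)\setminus j(S)$, so $j(\PP)$ consists of $\PP$, a lottery of the second kind at stage $\kappa$, and a tail.

The same master conditions are used throughout. Suppose that $j$ has been lifted through $\PP$, with target model $M^*$. Fix $\lambda$ with $\kappa\le\lambda<j(\kappa)$. For a closed $e\subseteq I^*$ in the domain of $j$, define $q_e$ by
\[
\dom q_e=j[e],\qquad q_e(j(i))=C_i\cup\{\kappa,\lambda+1\}.
\]

\begin{lemma}\label{master}
If $q_e\in M^*$ and $|q_e|<j(\kappa)$ in $M^*$, then $q_e\in j(\QQ_e)$ and $q_e\le j(p)$ for all $p\in g\uhr e$. The hypothesis holds if $e$ is small in the domain of $j$ and $g\uhr e\in M^*$.
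\end{lemma}

\begin{proof}
For $p\in g\uhr e$, we have $\dom j(p)=j[\dom p]$ and $j(p)(j(i))=p(i)$, so $q_e\le j(p)$. Neither $\kappa$ nor $\lambda+1$ is in $j(S)$. Every other member of $q_e(j(i))$ lies in $j(p)(j(i))$ for some $p\in g\uhr e$. So Lemma \ref{criterion} applies in $M^*$. For the last sentence, if $b$ enumerates $e$ in length $\kappa$, then $q_e$ is computed from $b$, $j(b)\uhr\kappa$ and $g\uhr e$. Here $b\in M^*$, as it is coded by a subset of $\kappa$ in the domain of $j$.
\end{proof}

\begin{lemma}\label{wc}
If $\kappa$ is weakly compact in $V$, then it is weakly compact in $V[G][g]$.
\end{lemma}

\begin{proof}
Let $T\in V[G][g]$ be a $\kappa$-tree with underlying set $\kappa$. In $V[G]$, choose a small $e\subseteq I^*$ and a nice $\QQ_e$-name $\dot T$ for $T$. Let $X\subseteq\kappa$ code the transitive closure of $\{(e,\dot T)\}$, and let $\dot X\subseteq V_\kappa$ be a nice $\PP$-name for $X$. In $V$, take $j:M\to N$ as in Fact \ref{wcfact} with $f,\PP,\dot X\in M$. Then $\dot X\in N$ as well. The models $M[G]$ and $N[G]$ contain $X$ and $D$, and are closed under sequences of length less than $\kappa$ in $V[G]$. So both see that $e$ is a small set of nodes, and both compute $\QQ_e$ correctly.

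At stage $\kappa$ of $j(\PP)$, select $\QQ_e$ and use the generic $g\uhr e$. Work in $V[G][g\uhr e]$, where $N[G][g\uhr e]$ has size $\kappa$ and is closed under sequences of length less than $\kappa$. Fact \ref{build} gives a generic $H$ for the tail, so $j$ lifts to
\[
j:M[G]\to M^*=N[G][g\uhr e][H].
\]
By Lemma \ref{master} with $\lambda=\kappa$, Lemma \ref{basic}(3) and Fact \ref{build}, there is an $M^*$-generic filter for $j(\QQ_e)$ containing $q_e$. So $j$ lifts to $M[G][g\uhr e]$, which contains $T$. The predecessors of a point on level $\kappa$ of $j(T)$ form a cofinal branch of $T$.
\end{proof}

\begin{lemma}\label{sc}
Let $\lambda\ge\kappa$ be regular, and let $j:V\to M$ be the ultrapower by a normal measure on $\mathcal P_\kappa(\lambda)$. If $j(Z)\cap(\kappa,\lambda]=\emptyset$, then $\kappa$ is $\lambda$-supercompact in $V[G][g]$.
\end{lemma}

\begin{proof}
The model $M[G]$ is closed under $\lambda$-sequences in $V[G]$, so $I^*\in M[G]$ by the last sentence of Proposition \ref{norm}. We may therefore select $\QQ$ at stage $\kappa$ of $j(\PP)$ and use the generic $g$. Work in $V[G][g]$. By the $\kappa^+$-c.c., $M[G][g]$ is closed under $\lambda$-sequences.

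By GCH, $|j(\kappa^+)|=\lambda^+$. In $M[G][g]$, the tail of $j(\PP)$ has at most $j(\kappa^+)$ maximal antichains, and it is ${\le}\lambda^+$-strategically closed by the hypothesis on $j(Z)$. Fact \ref{build} gives a generic $H$ for it and a lifting
\[
j:V[G]\to M^*=M[G][g][H],
\]
where $M^*$ is closed under $\lambda$-sequences. In $M^*$, the poset $j(\QQ)$ has size at most $j(\kappa^+)$ and is $j(\kappa^+)$-c.c. So $M^*$ contains at most $\lambda^+$ of its maximal antichains. It remains to find an $M^*$-generic filter for $j(\QQ)$ that includes $j[g]$. The resulting lifting is then definable in $V[G][g]$ and has $j[\lambda]$ in its target, so it witnesses $\lambda$-supercompactness.

If $\lambda>\kappa$, then $|I^*|\le\lambda$. So Lemma \ref{master} applies to $e=I^*$, and Fact \ref{build} gives a generic containing $q_{I^*}$.

Suppose that $\lambda=\kappa$. We use Magidor's method of increasingly masterful conditions (see \cite{Cum10}). In $V[G]$, write $I^*$ as the union of a continuous increasing chain $\la e_\xi:\xi<\kappa^+\ra$ of small sets. Since $j[\kappa^+]$ is cofinal in $j(\kappa^+)$, each maximal antichain of $j(\QQ)$ in $M^*$ is included in some $j(\QQ_{e_\xi})$. List these antichains as $\la \mathcal A_\nu:\nu<\kappa^+\ra$. We construct a continuous increasing sequence $\la\xi_\nu:\nu<\kappa^+\ra$ and a descending sequence of conditions
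\[
r_\nu\in j(\QQ_{e_{\xi_\nu}}),\qquad r_\nu\le q_{e_{\xi_\nu}},
\]
all of whose coordinates have maximum above $\kappa$.

Start with $\xi_0=0$ and $r_0=q_{e_0}$. Given $r_\nu$, choose $\xi_{\nu+1}>\xi_\nu$ with $\mathcal A_\nu\subseteq j(\QQ_{e_{\xi_{\nu+1}}})$. We have
\[
q_{e_{\xi_{\nu+1}}}\uhr j(e_{\xi_\nu})=q_{e_{\xi_\nu}},
\]
so by Lemma \ref{basic}(1) the conditions $r_\nu$ and $q_{e_{\xi_{\nu+1}}}$ are compatible. Let $r_{\nu+1}\in j(\QQ_{e_{\xi_{\nu+1}}})$ be a common extension that is below a member of $\mathcal A_\nu$ and has all maxima above $\kappa$. At a limit $\nu$, the sequence constructed so far lies in $M^*$. Lemma \ref{basic}(3) gives a suitable lower bound $r_\nu\in j(\QQ_{e_{\xi_\nu}})$, and $r_\nu\le q_{e_{\xi_\nu}}$ by continuity.

The conditions $r_\nu$ generate a generic filter. It includes $j[g]$, since each $p\in g$ belongs to some $\QQ_{e_\xi}$.
\end{proof}

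The case $\lambda=\kappa$ of Lemma \ref{sc} shows that measurability is preserved. If $\kappa$ is supercompact, then for each regular $\lambda>\kappa$ we can choose $j$ with $j(f)(\kappa)=\lambda$, and then $j(Z)\cap(\kappa,\lambda]=\emptyset$. This proves Proposition \ref{preserve}, and we can now deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Form $V[G][g]$ using the power scheme. Item 2 is Proposition \ref{preserve}.

We check that $D$ is first order definable over $V_\kappa$ in $V[G][g]$, without parameters. Let $\alpha<\kappa$ be inaccessible. Since $|\PP_\alpha|\le\alpha$, GCH holds from $\alpha$ upward in $V[G_\alpha]$. The forcing after stage $\alpha$ adds no bounded subsets of the next inaccessible. If $\alpha\notin S$, the poset used at stage $\alpha$ is $\alpha^+$-c.c.\ and has size at most $\alpha^+$, so $2^{\alpha^+}=\alpha^{++}$ in the end. If $\alpha\in S$, Easton's theorem \cite{Eas70} computes the effect of $\Code(\alpha,D_\alpha)$. Altogether, in $V[G][g]$,
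\[
S=\{\alpha<\kappa:\alpha\text{ is inaccessible and }2^{\alpha^+}>\alpha^{++}\},
\]
and for $\gamma<\alpha\in S$ we have $\gamma\in D_\alpha$ exactly when GCH fails at $\alpha^{+(1+\gamma+1)}$.

It follows that ``$T_w$ is stationary'' is a lightface $\Pi^1_1$ property of $w$. So the norm of Proposition \ref{norm} is a $\Pi^1_1$-norm on $P$, and item 1 follows from Lemma \ref{classical}.
\end{proof}

GCH holds in $L$ and in $L[U]$, and it can be forced while preserving a supercompact cardinal. So we obtain the following.

\begin{corollary}
The existence of a weakly compact cardinal is equiconsistent with the existence of a weakly compact cardinal $\kappa$ at which $\bS$-separation holds and a lightface $\Delta^1_1$ set separates the club filter from the nonstationary ideal. The same is true for measurable and for supercompact cardinals.
\end{corollary}

\section{Countable iterability does not rule out a $\Delta_1(\kappa)$ separating set}\label{iterable}

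In this section the ground model is $L$, the cardinal $\kappa$ is weakly compact in $L$, and $f$ is constantly $0$. We use the collapse scheme and write $W=L[G][g]$. By Lemma \ref{wc}, $\kappa$ is weakly compact in $W$. Theorem \ref{second} is therefore a consequence of Lemmas \ref{deltaone} and \ref{iter}.

\begin{lemma}\label{deltaone}
In $W$, a $\Delta_1(\kappa)$ set separates the club filter on $\kappa$ from the nonstationary ideal.
\end{lemma}

\begin{proof}
Successor cardinals in this proof are computed in $L$. Let $\beta<\alpha\in S$ and $\mu=\alpha^{+(\omega\cdot\beta)}$. In $L[G_\alpha]$, the product of the factors of $\Code(\alpha,D_\alpha)$ below $\beta$ has size at most $\mu^+$. If $\beta\in D_\alpha$, the product of the remaining factors is ${\le}\mu^{++}$-closed, so $\mu^{++}$ is preserved while $\mu^{+4}$ is collapsed. If $\beta\notin D_\alpha$, the product up to and including $\beta$ has size $\mu^{++}$ and the rest is ${\le}\mu^{+4}$-closed, so $\mu^{+4}$ is preserved while $\mu^{++}$ is collapsed. The later stages do not change this.

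The set $S$ and the ordinals $\mu^{++},\mu^{+4}$ are uniformly definable over $L_\kappa$. So $D$ is the unique sequence $\la t_\alpha\subseteq\alpha:\alpha\in S\ra$ for which there is a set of functions showing, for all $\beta<\alpha\in S$, that $\mu^{+4}$ is not a cardinal if $\beta\in t_\alpha$ and that $\mu^{++}$ is not a cardinal if $\beta\notin t_\alpha$. This is a $\Sigma_1$ definition of $\{D\}$ over $H(\kappa^+)$ from $\kappa$. Hence ``$T_w$ is nonstationary'' is a $\Sigma_1$ property of $w$ and $\kappa$.

Fix $n<\omega$ such that $x$ is stationary exactly when $\la n,x\ra\in P$. Let $u_0(x)=\la n,\kappa\setminus x\ra$ and $u_1(x)=\la n,x\ra$. The sets $A,A'$ of \eqref{separator} are complementary, $A$ includes the club filter, and $A'$ includes the nonstationary ideal. By \eqref{normdef}, both are $\Pi_1$-definable from $\kappa$.
\end{proof}

We recall the iterability hierarchy from \cite{GW11}. A \emph{weak $\kappa$-model} is a transitive model $M$ of $\mathrm{ZFC}^-$ of size $\kappa$ with $\kappa\in M$. An \emph{$M$-ultrafilter} is a set $U\subseteq\mathcal P(\kappa)^M$ that is a normal ultrafilter on $\kappa$ from the point of view of $(M,\in,U)$. It is \emph{weakly amenable} if $U\cap x\in M$ whenever $x\in M$ has size $\kappa$ in $M$. In this case its finite powers are defined by
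\[
X\in U^{k+1}\iff\{\vec\beta\in\kappa^k:\{\delta:(\vec\beta,\delta)\in X\}\in U\}\in U^k,
\]
they are weakly amenable too, and the ultrapower construction can be iterated. The cardinal $\kappa$ is \emph{$\alpha$-iterable} if each subset of $\kappa$ belongs to a weak $\kappa$-model with a weakly amenable ultrafilter whose first $\alpha$ iterated ultrapowers are well-founded.

An \emph{$\alpha$-term} of $M$ is a pair $(F,s)$, where $s\subseteq\alpha$ is finite and $F\in M$ maps $\kappa^{|s|}$ to the ordinals. Two terms $(F,s)$ and $(F',s')$ are compared modulo $U^{|s\cup s'|}$, after adding dummy variables. The terms represent the ordinals of the $\alpha$-th iterate. So this iterate and all earlier ones are well-founded if there is a strictly order preserving map from the $\alpha$-terms to the ordinals.

The tree argument at the end of the next proof follows the proof by Gitman and Welch \cite{GW11} that Silver indiscernibles are $\alpha$-iterable in $L$.

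\begin{lemma}\label{iter}
Suppose that $0^\#$ exists and $\kappa$ is the least Silver indiscernible. Then $G$ and $g$ can be chosen in $V$, and in $W$ the cardinal $\kappa$ is $\alpha$-iterable for every $\alpha<\omega_1^W$.
\end{lemma}

\begin{proof}
We write $\kappa^+$ for the successor of $\kappa$ in $L$, which is also its successor in $W$. Let $U$ be the weakly amenable, iterable $L$-ultrafilter on $\kappa$ given by $0^\#$. Let $j_\alpha:L\to L$ be its $\alpha$-th iteration map, let $j=j_1$, and let $\kappa_\xi=j_\xi(\kappa)$. For finite $s\subseteq\alpha$, write $\kappa_s=\la\kappa_\xi:\xi\in s\ra$. Then $X\in U^{|s|}$ exactly when $\kappa_s\in j_\alpha(X)$. The ordinals $\kappa$ and $j(\kappa)$ are countable in $V$, and each poset below has only countably many dense sets in the model over which we force. So all the generics can be found in $V$.

Select $\QQ$ at stage $\kappa$ of $j(\PP)$ and choose a generic $H$ for the tail. This lifts $j$ to a map from $L[G]$ to $M^*=W[H]$. The set $j[\kappa^+]$ is cofinal in $j(\kappa^+)$, and Lemma \ref{master} applies to every small $e\subseteq I^*$. So we can repeat the successor step from the case $\lambda=\kappa$ of Lemma \ref{sc}. We do this $\omega$ times, meeting all maximal antichains in $M^*$ and making the ordinals $\xi_n$ cofinal in $\kappa^+$. The result is a lifting $j:W\to W'$, where $W'$ is a generic extension of $W$ with no new $\kappa$-sequences of ordinals. Hence
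\[
U_*=\{X\in\mathcal P(\kappa)^W:\kappa\in j(X)\}
\]
is a weakly amenable $W$-ultrafilter. By induction on $k$, we have $U_*^k\cap L=U^k$.

\begin{claim}
Let $\la F_\nu:\nu<\kappa\ra\in W$ be a sequence of functions from $\kappa^k$ to $\kappa^+$. There is a $\kappa$-sequence of such functions in $L$ such that each $F_\nu$ equals one of its terms modulo $U_*^k$.
\end{claim}

\begin{proof}[Proof of the Claim]
We use induction on $k$. The case $k=0$ holds because $\PP*\dot\QQ$ is $\kappa^+$-c.c.

Suppose that the $F_\nu$ have $k+1$ arguments. The map $(\nu,\vec\beta)\mapsto j(F_\nu)(\vec\beta,\kappa)$ on $\kappa\times\kappa^k$ belongs to $W'$, and hence to $W$. By the chain condition, its range is covered by a $\kappa$-sequence in $L$ of ordinals below $j(\kappa^+)$. Since $j\uhr L$ is the ultrapower by $U$, this sequence has the form $\la j(u_\eta)(\kappa):\eta<\kappa\ra$ for a sequence $\la u_\eta:\eta<\kappa\ra\in L$ of functions from $\kappa$ to $\kappa^+$. So there is in $W$ a sequence of functions $\eta_\nu:\kappa^k\to\kappa$ such that, for all $\nu$ and $\vec\beta$,
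\[
\{\delta<\kappa:F_\nu(\vec\beta,\delta)=u_{\eta_\nu(\vec\beta)}(\delta)\}\in U_* .
\]
The induction hypothesis gives $\la v_\zeta:\zeta<\kappa\ra\in L$ such that each $\eta_\nu$ equals some $v_\zeta$ modulo $U^k_*$. We may assume that the $v_\zeta$ take values in $\kappa$. The functions $(\vec\beta,\delta)\mapsto u_{v_\zeta(\vec\beta)}(\delta)$ are as required.
\end{proof}

Fix $\alpha<\omega_1^W$ and $X\subseteq\kappa$ in $W$, and let $\mathcal H=H(\kappa^+)^W$. For an $\alpha$-term $(F,s)$ of $\mathcal H$, put
\[
h(F,s)=j_\alpha(F')(\kappa_s),
\]
where $F'\in L$ equals $F$ modulo $U_*^{|s|}$. By the Claim and the equalities $U_*^k\cap L=U^k$, the map $h$ is well defined and strictly order preserving, with values below $\Theta=j_\alpha(\kappa^+)$.

For a transitive $M\in\mathcal H$ and a finite $s\subseteq\alpha$, the restriction of $h$ to the terms $(F,s)$ with $F\in M$ belongs to $W$. To see this, use the Claim to find a single sequence $\vec u=\la u_\eta:\eta<\kappa\ra\in L$ that contains a suitable $F'$ for each such $F$. By weak amenability, the map sending $F$ to the least index of such an $F'$ is in $W$. Finally, $\eta\mapsto j_\alpha(u_\eta)(\kappa_s)=j_\alpha(\vec u)(\eta)(\kappa_s)$ is in $L$.

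In $W$, write $\alpha$ as the union of an increasing sequence of finite sets $a_m$, $m<\omega$. Consider sequences $\la (M_m,U_m,h_m):m<\omega\ra$ of elements of $W$ such that:
\begin{enumerate}
\item $M_m\in\mathcal H$ is transitive, $M_m\prec\mathcal H$, and $\kappa,X\in M_0$;
\item $U_m$ is an $M_m$-ultrafilter, $(M_m,U_m)\in M_{m+1}$, and $U_m\subseteq U_{m+1}$;
\item $h_m$ maps the $\alpha$-terms $(F,s)$ of $M_m$ with $s\subseteq a_m$ into $\Theta$, and $h_m\subseteq h_{m+1}$;
\item $h_m$ is strictly order preserving with respect to the powers of $\bigcup_nU_n$.
\end{enumerate}
By item 2, membership of a set from $M_m$ in the $k$-th power of $\bigcup_nU_n$ is determined by $U_{m+k}$. So each instance of these requirements involves only finitely many terms of the sequence. The sequences in question are therefore the infinite branches of a tree that belongs to $W$.

This tree has a branch in $V$: choose the $M_m$ recursively, let $U_m=U_*\cap M_m$, and let $h_m$ be the restriction of $h$. By the absoluteness of well-foundedness, it has a branch in $W$. For this branch, $M=\bigcup_mM_m$ is a weak $\kappa$-model containing $X$, and $\bigcup_mU_m$ is a weakly amenable $M$-ultrafilter. The map $\bigcup_mh_m$ shows that its iterates up to the $\alpha$-th are well-founded.
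\end{proof}

\section{Questions}

The separating set in \eqref{separator} is invariant under the automorphisms of the forcing, and we have made no attempt to give it any algebraic structure.

\begin{question}
Can the club filter on a weakly compact cardinal be extended to a lightface $\Delta^1_1$ ultrafilter?
\end{question}

The proof of Lemma \ref{deltaone} depends on the fact that $L_\kappa$ is $\Sigma_1$-definable from $\kappa$, so it is tied to a small ground model.

\begin{question}
Suppose that $\kappa$ is weakly compact and that a $\Delta_1(\kappa)$ set separates the club filter on $\kappa$ from the nonstationary ideal. Can there be a supercompact cardinal above $\kappa$?
\end{question}

\begin{thebibliography}{FHK14}

\bibitem[Cum10]{Cum10}
James Cummings.
\newblock Iterated forcing and elementary embeddings.
\newblock In {\em Handbook of Set Theory}, pages 775--883. Springer, 2010.

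\bibitem[DH06]{DH06}
Mirna D\v{z}amonja and Joel David Hamkins.
\newblock Diamond (on the regulars) can fail at any strongly unfoldable cardinal.
\newblock {\em Ann. Pure Appl. Logic}, 144:83--95, 2006.

\bibitem[Eas70]{Eas70}
William B. Easton.
\newblock Powers of regular cardinals.
\newblock {\em Ann. Math. Logic}, 1:139--178, 1970.

\bibitem[FHK14]{FHK14}
Sy-David Friedman, Tapani Hyttinen, and Vadim Kulikov.
\newblock Generalized descriptive set theory and classification theory.
\newblock {\em Mem. Amer. Math. Soc.}, 230(1081), 2014.

\bibitem[GW11]{GW11}
Victoria Gitman and Philip D. Welch.
\newblock Ramsey-like cardinals II.
\newblock {\em J. Symbolic Logic}, 76(2):541--560, 2011.

\bibitem[Ham00]{Ham00}
Joel David Hamkins.
\newblock The lottery preparation.
\newblock {\em Ann. Pure Appl. Logic}, 101:103--146, 2000.

\bibitem[Hau92]{Hau92}
Kai Hauser.
\newblock Indescribable cardinals without diamonds.
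\newblock {\em Arch. Math. Logic}, 31(5):373--383, 1992.

\bibitem[Hof22]{Hof22}
Stefan Hoffelner.
\newblock Forcing the $\Sigma^1_3$-separation property.
\newblock {\em J. Math. Log.}, 22, 2022.

\bibitem[Hof23]{Hof23}
Stefan Hoffelner.
\newblock Forcing the $\Pi^1_3$-reduction property and a failure of $\Pi^1_3$-uniformization.
\newblock {\em Ann. Pure Appl. Logic}, 174, 2023.

\bibitem[Hof26]{Hof26}
Stefan Hoffelner.
\newblock Forcing $\boldsymbol{\Sigma}^1_1$-separation on $\omega_1^{\omega_1}$.
\newblock Preprint, arXiv:2605.21175, 2026.

\bibitem[HS01]{HS01}
Aapo Halko and Saharon Shelah.
\newblock On strong measure zero subsets of ${}^\kappa2$.
\newblock {\em Fund. Math.}, 170(3):219--229, 2001.

\bibitem[JW85]{JW85}
Thomas Jech and W. Hugh Woodin.
\newblock Saturation of the closed unbounded filter on the set of regular cardinals.
\newblock {\em Trans. Amer. Math. Soc.}, 292(1):345--356, 1985.

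\bibitem[Lav78]{Lav78}
Richard Laver.
\newblock Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing.
\newblock {\em Israel J. Math.}, 29(4):385--388, 1978.

\bibitem[LSS17]{LSS17}
Philipp L\"ucke, Ralf Schindler, and Philipp Schlicht.
\newblock $\Sigma_1(\kappa)$-definable subsets of $H(\kappa^+)$.
\newblock {\em J. Symbolic Logic}, 82(3):1106--1131, 2017.

\bibitem[McA71]{McA71}
Kenneth McAloon.
\newblock Consistency results about ordinal definability.
\newblock {\em Ann. Math. Logic}, 2(4):449--467, 1971.

\bibitem[Mos09]{Mos09}
Yiannis N. Moschovakis.
\newblock {\em Descriptive Set Theory}.
\newblock Second edition, American Mathematical Society, 2009.

\bibitem[MS93]{MS93}
Alan H. Mekler and Saharon Shelah.
\newblock The canary tree.
\newblock {\em Canad. Math. Bull.}, 36(2):209--215, 1993.

\end{thebibliography}

\end{document}
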